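# On the Control of General Fork-Join Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scheduling of multiclass fork-join networks in heavy traffic. The precedence graphs and the assignment of tasks to servers are arbitrary, any set of servers may be critically loaded, and interarrival and service times need only have finite variance. We prove that the optimal discounted cost and the optimal long-run average cost converge to the values of a convex diffusion control problem, and we construct non-preemptive policies that attain these limits.

We also give a necessary and sufficient condition for the existence of a non-anticipating policy that asymptotically minimizes the cost distribution at every time, which is the criterion of Özkan and Ward. For their network, we prove their conjecture that slow departure pacing is asymptotically optimal for all speeds of the dedicated server, and we show that it is average-cost optimal as well.

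**Keywords:** Fork-join network; Scheduling; Heavy traffic; Average cost; Asymptotic optimality.

## 1 Introduction

In an emergency department, an assembly plant or a computing cluster, a job consists of several tasks. Some may run side by side, while others must wait for several predecessors. When different kinds of jobs compete for the same servers, the order of service determines how long finished tasks wait for unfinished ones.

Özkan and Ward (2019) analyzed the following *prototype network*. A type $a$ job undergoes activity 1, then activities 3 and $A$ in parallel, and then activity 6. A type $b$ job undergoes activity 2, then 5 and $B$ in parallel, and then 7. Server 4 performs both $A$ and $B$, and every other activity has its own server with the same number. They found an asymptotically optimal policy when server 4 is in heavy traffic, the join servers 6 and 7 are in light traffic, and the primitives have exponential moments. They left open the case of heavily loaded queues downstream of a shared server, general network topologies, and the long-run average cost.

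Our objective is to treat these three problems together, assuming only finite variances. The results are as follows.

- For every fork-join network, the optimal discounted and average costs converge to those of a diffusion control problem (DCP). The limits are attained by non-preemptive *pacing policies* (Theorems 1 and 2).
- Under a monotonicity condition (M), an explicit pacing policy is optimal in the distributional sense of Özkan and Ward. When the noise is nondegenerate and (M) fails, no non-anticipating policy is (Theorem 3). In the prototype network, the join server of the more expensive type may be heavily loaded, but in general the other one may not (Corollary 1).
- Özkan and Ward's slow departure pacing (SDP) policy, preemptive or not, is asymptotically optimal without their restriction $\mu_3<\mu_A$. In stable networks this holds uniformly in time (Theorem 4).

Two ideas drive the analysis. First, once idling is permitted, all synchronization constraints say that the vector of backlogs lies in a convex cone. The DCP is then convex even when join servers are heavily loaded. Second, our policies adjust their own safety stock. This gives a deterministic bound on the tracking error, which replaces large deviations estimates and remains useful over an infinite horizon.

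Sections 2–4 set up the model and the DCP. Section 5 defines the policies, and Section 6 states the optimality results. Sections 7–9 complete the proofs, and Section 10 concludes. More routine arguments are in the appendix.

### 1.1 Literature Review

Nguyen (1993, 1994) obtained heavy traffic limits for fork-join networks under first-come-first-served scheduling, and we borrow her use of total workloads. Pedarsani, Walrand and Zhong (2017) allow general topologies but optimize throughput only. The closest work is Özkan (2022), who treats any number of job types and *parallel* shared servers, using a non-preemptive policy that tracks the solution of a linear program. That paper keeps light join servers and exponential moments, and its objectives are distributional and discounted.

Workload formulations are due to Harrison and Van Mieghem (1997), and least controls were studied by Yang (1993). Budhiraja and Ghosh (2006, 2012) proved convergence of discounted values for unitary networks, which have no forks or joins. Our reduction to controls that depend continuously on the noise follows their approach and that of Kushner and Martins (1996). For average costs, Budhiraja, Conroy and Johnson (2023) proved a lower bound for resource sharing networks, with matching policies under a monotonicity condition. Theorem 2(b) needs no such condition.

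Safety stocks and target tracking appear in Harrison and Wein (1989), Bell and Williams (2001) and Maglaras (2003). Ata, Guang, Harrison and Si (2026) discuss the difficulty of translating a workload solution into a policy. Theorem 1 gives such a translation for fork-join networks.

### 1.2 Notation and Terminology

We write $|\cdot|$ for the $\ell^1$ norm and $\wedge$ for the coordinatewise minimum. For a path $f$, let $f[s,t]=f(t)-f(s)$ and $\|f\|_t=\sup_{s\le t}|f(s)|$. All paths are right continuous with left limits. For processes, $f^r\to0$ means $\|f^r\|_T\to0$ in probability for every $T$. A sequence is *C-tight* if it is tight with continuous limit points. The constant $C$ may change from line to line. It never depends on $r$, on time, or on the parameters $\eta,\kappa,L$.

## 2 Model Description

There are finite sets $\mathcal J$ of job types, $\mathcal A$ of activities and $\mathcal S$ of servers. The activities are partitioned into nonempty sets $\mathcal A_j$, $j\in\mathcal J$, each with a strict partial order $\prec$. Let $j(i)$ be the type of activity $i$. A type $j$ job has one task for each $i\in\mathcal A_j$, and this task cannot start until the job's tasks $p\prec i$ are complete.

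Each activity is performed by one server, and we write $i\in k$ if server $k$ performs $i$. The assignment is arbitrary, so a job may visit a server repeatedly.

### 2.1 Stochastic Primitives

The $n$th type $j$ job has interarrival time $\bar u_j(n)/\lambda_j$ and service times $m_i\bar v_i(n)$, $i\in\mathcal A_j$.

**Assumption 1.** For each $j$, the variables $\bar u_j(n)$ are i.i.d. and the vectors $(\bar v_i(n),i\in\mathcal A_j)$ are i.i.d. These $2|\mathcal J|$ sequences are independent. All the variables are strictly positive, with mean one and finite variance.

The tasks of one job may thus be dependent. Let $A_j(t)$ count the type $j$ arrivals in $[0,t]$, and let $V_i(n)=m_i\sum_{l\le n}\bar v_i(l)$.

### 2.2 Scheduling Control and Network Dynamics

The network starts empty, and each activity serves its tasks in order of arrival. Let $T_i(t)$ be the time devoted to activity $i$ in $[0,t]$. Completions, backlogs and idle times are
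$$D_i(t)=\max\{n:V_i(n)\le T_i(t)\},\qquad Z_i=A_{j(i)}-D_i,\qquad I_k(t)=t-\sum_{i\in k}T_i(t).$$
A policy is *admissible* if the $T_i$ and $I_k$ are continuous nondecreasing processes starting at zero, and
$$T_i(t)\le V_i\Big(A_{j(i)}(t)\wedge\min_{p\prec i}D_p(t)\Big).$$
Admissible policies may idle, preempt, and use knowledge of the future. Under any of them, $Z$ takes values in the cone
$$K=\{z\in\mathbb R_+^{\mathcal A}: z_p\le z_i\text{ whenever }p\prec i\}.$$

Let $\mathcal G_t$ be generated by the arrivals up to time $t$, all service times of the jobs that have arrived, and an independent randomization. An admissible policy is *non-anticipating* if it is adapted to $(\mathcal G_t)$. The policies we propose use less information: they observe only backlogs and idle times.

### 2.3 The Objective

Cost accrues at rate $h(Z(t))$.

**Assumption 2.** The function $h$ is a maximum of finitely many linear functions, and $h>0$ on $K\setminus\{0\}$.

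This covers the *type-dependent cost* $\sum_jh_j\max_{i\in\mathcal A_j}z_i$ with $h_j>0$. It also covers positive buffer-dependent costs, since the buffer between consecutive activities $p\prec i$ holds $Z_i-Z_p$ jobs. We consider the discounted cost, the long-run average cost, and the distribution of the cost rate at each time.

## 3 Asymptotic Framework

### 3.1 A Sequence of Fork-Join Systems

The $r$th system has parameters $\lambda_j^r$ and $m_i^r$. Put $\rho_i^r=\lambda_{j(i)}^rm_i^r$. We often omit the superscript $r$ from processes.

**Assumption 3.** As $r\to\infty$, we have $\lambda_j^r\to\lambda_j>0$, $m_i^r\to m_i>0$, and
$$\theta_k^r:=r\Big(\sum_{i\in k}\rho_i^r-1\Big)\to\theta_k\in[-\infty,\infty),\qquad k\in\mathcal S.$$
The set $\mathcal H=\{k:\theta_k>-\infty\}$ of *heavy* servers is nonempty.

The other servers are *light*. Assumptions 1–3 hold throughout. We call the network *stable* if all $\theta_k<0$.

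### 3.2 Diffusion Scaled Processes

Let $U_i(t)=V_i(A_{j(i)}(t))-T_i(t)$ be the unfinished work of activity $i$. For $f=Z,I,U$, put $\hat f(t)=f(r^2t)/r$. The discounted cost, for $\delta>0$, and the average cost are
$$J_\delta^r=\mathbf E\int_0^\infty e^{-\delta t}h(\hat Z(t))\,dt,\qquad J_0^r=\limsup_{T\to\infty}\frac1T\,\mathbf E\int_0^Th(\hat Z(t))\,dt.\tag{1}$$

Let $\xi=(\hat A,\hat N)$, where
$$\hat A_j(t)=\frac{A_j(r^2t)}r-r\lambda_j^rt,\qquad \hat N_i(t)=\frac{V_i(A_{j(i)}(r^2t))}r-r\rho_i^rt.$$
For each server $k$, put $M_kz=\sum_{i\in k}m_iz_i$ and
$$\hat X_k(t)=\sum_{i\in k}\hat N_i(t)+\theta_k^rt,\qquad \hat W_k=\sum_{i\in k}\hat U_i=\hat X_k+\hat I_k,\qquad \check X_k=M_k\hat Z-\hat I_k.$$
The netput $\hat X_k$ does not depend on the policy, and $\check X_k$ is an observable substitute for it. Without a subscript, $M,\theta,\hat X,\check X,\hat W,\hat I$ have only the coordinates $k\in\mathcal H$.

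By the functional central limit theorem, $\xi^r$ converges weakly to a Brownian motion. Hence $\hat X^r\Rightarrow X$, a Brownian motion with drift $\theta$ and some covariance matrix $\Sigma$. The matrix $\Sigma$ is nonsingular if, for example, the service times are independent and have positive variances.

To compare work with job counts, for $\eta>0$ let
$$rR_\eta(t)=\max_im_i+\max_i\max_{0\le n\le n_i}\big\{|V_i(n_i)-V_i(n_i-n)-m_in|-\eta n\big\},\qquad n_i=A_{j(i)}(r^2t).$$
This process does not depend on the policy. Since $V_i(D_i)\le T_i<V_i(D_i+1)$, and $U_i=0$ when $Z_i=0$,
$$|\hat U_i-m_i\hat Z_i|\le\eta\hat Z_i+R_\eta.\tag{2}$$
We always take $\eta\le\frac12\min_im_i$. Since $\hat I$ is nondecreasing, $\|\hat W\|_t\le|\hat W(t)|+2\|\hat X\|_t$. Thus (2) gives, for every admissible policy,
$$\begin{aligned}\|M\hat Z\|_t&\le C\big(|\hat Z(t)|+\|\hat X\|_t+\|R_\eta\|_t\big),\\ \|\check X-\hat X\|_t=\|M\hat Z-\hat W\|_t&\le C\eta\big(|\hat Z(t)|+\|\hat X\|_t\big)+C\|R_\eta\|_t.\end{aligned}\tag{3}$$

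**Proposition 1.** *Fix $\eta>0$ and any sequence $t_r\ge0$.*

*(a) Up to a process tending to zero, $\xi^r[t_r,t_r+\cdot]$ equals a copy of $\xi^r$ that is independent of $\mathcal G_{r^2t_r}$.*

*(b) $R_\eta^r(t_r+\cdot)\to0$.*

*(c) For each $c>0$ there are $r_0$ and a uniformly integrable family $\{Y^r(t):r\ge r_0,\,t\ge0\}$ such that*
$$|\xi^r[u,t]|+R_\eta^r(u)\le Y^r(t)+c(t-u),\qquad 0\le u\le t.$$

The proof is in Appendix A.

## 4 The Approximating Diffusion Control Problem

Let
$$\mathcal W=MK,\qquad g(w)=\min\{h(z):z\in K,\ Mz=w\},\quad w\in\mathcal W.$$
For a path $x$ in $\mathbb R^{\mathcal H}$ with $x(0)=0$, call $I$ *feasible for $x$* if $I$ is nonnegative and nondecreasing and $x+I$ stays in $\mathcal W$.

A *control* is an adapted process $W=X+I$ with $I$ feasible for $X$, on a filtered space where $X$ is a $(\theta,\Sigma)$ Brownian motion relative to the filtration. Define $J_\delta(W)$, $\delta\ge0$, by replacing $h(\hat Z)$ with $g(W)$ in (1). The DCP is
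$$J_\delta^*=\inf_WJ_\delta(W).$$
The least cost rate attainable at a single time is
$$G_t(x)=\inf\{g(x(t)+I(t)):I\text{ feasible for }x\}.$$

**Definition 1.** A measurable map $F$ from paths starting at zero to paths starting at zero is *regular* if:

1. $F(x)-x$ is feasible for $x$.
2. $F(x)(t)$ depends only on $x$ on $[0,t]$, and $|F(x)(t)|\le C_F(1+\|x\|_t)$.
3. For continuous $x$, the path $F(x)$ is continuous, and $F$ is continuous at $x$ for locally uniform convergence.

The polyhedral cone $\mathcal W\subset\mathbb R_+^{\mathcal H}$ has nonempty interior, because $K$ does and $M$ is onto. Fix $w^\circ$ such that the closed unit ball around $w^\circ$ lies in $\mathcal W$. An example of a regular map is
$$\Pi(x)(t)=x(t)+w^\circ\sup_{s\le t}\operatorname{dist}(x(s),\mathcal W).$$

The following condition will determine whether all times can be optimized at once:
$$w\wedge w'\in\mathcal W\quad\text{and}\quad g(w\wedge w')\le g(w)\qquad\text{for all }w,w'\in\mathcal W.\tag{M}$$

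**Lemma 1.** *(a) The function $g$ is convex, Lipschitz and positively homogeneous, with $g(w)\ge|w|/C$. There is a continuous, positively homogeneous $\psi:\mathcal W\to K$ with $M\psi(w)=w$ and $h(\psi(w))=g(w)$.*

*(b) $G_t$ is convex, $G_t(0)=0$, and $|G_t(x)-G_t(x')|\le C\|x-x'\|_t$.*

*(c) Under (M), each $x$ has a least feasible path $I^x$. The map $\Gamma(x)=x+I^x$ is regular, and $g(\Gamma(x)(t))=G_t(x)$.*

**Lemma 2.** *Let $X^n(0)=0$, and let $W^n-X^n$ be nonnegative and nondecreasing. Suppose that for each $t\ge0$:*

- *$W^n(t)$ is tight and $\operatorname{dist}(W^n(t),\mathcal W)\to0$ in probability.*
- *Up to a process tending to zero, $X^n[t,t+\cdot]$ is independent of $(X^n(s),W^n(s))_{s\le t}$ and converges weakly to $X$.*

*Then there are a subsequence and a control $W$ with $W^n(t)\Rightarrow W(t)$ for all but countably many $t$.*

**Lemma 3.** *Let $W$ be a control with $\mathbf E|W(t)|<\infty$ for all $t$. There are regular maps $F_n$ such that $F_n(X)(t)\to\mathbf E[W(t)\mid X]$ in $L^1$ for all but countably many $t$, and $\mathbf E|F_n(X)(t)|\le C(1+t+\mathbf E|W(t)|)$ for all $n,t$.*

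These lemmas are proved in Appendix B.

## 5 Proposed Policy

A *target* is a $K$-valued process $\zeta$ with $\zeta(0)=0$, where $\zeta(t)$ is a measurable function of $\check X$ on $[0,t]$. Let $\ell_i$ be the number of elements in a longest chain of predecessors of $i$. Then $\ell_i\ge\ell_p+1$ whenever $p\prec i$.

**Definition 2 (Pacing Policy).** Given a target $\zeta$ and a rate $\epsilon\ge0$, put $d=\hat Z-\zeta$ and define the safety stock
$$\sigma(t)=\sup_{s\le t}\max_i\Big(\frac{d_i(s)}{\ell_i+1}-\epsilon(t-s)\Big)^+.$$
Activity $i$ is *late* at time $t$ if $d_i(t)\ge\ell_i\sigma(t)+1/r$. A free server starts a task of its first late activity, in a fixed order, and completes it without interruption. If it has no late activity, it idles.

By construction,
$$d_i\le(\ell_i+1)\sigma,\qquad \sigma(t)\ge\sigma(s)-\epsilon(t-s)\quad(s\le t).\tag{4}$$
If $i$ is late, then $Z_i\ge1$, and for every $p\prec i$,
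$$\hat Z_i>\zeta_i+\ell_i\sigma\ge\zeta_p+(\ell_p+1)\sigma\ge\hat Z_p.$$
So a late activity always has an available task. By right continuity, the first time of lateness is attained. Only finitely many tasks arrive in a bounded interval. The policy is therefore well defined by induction over arrivals, starts and completions, and it is non-anticipating.

Define one process for each server and one for each activity:
$$P_k(t)=\check X_k(t)-M_k\zeta(t)+\epsilon(M_k\ell)t,\qquad P_i(t)=\zeta_i(t)-A_{j(i)}(r^2t)/r.$$
An increase in $P_k$ means that the target demands more capacity than server $k$ can spare. An increase in $P_i$ means that it demands that completed work be undone. With $\alpha$ ranging over both kinds of indices, let
$$\mathcal E(t)=\sup_{0\le u\le s\le t}\max_\alpha\big\{C_0(P_\alpha[u,s]+1/r)-\epsilon(t-s)\big\},\qquad C_0=1+\frac{1+\sum_im_i}{\min_im_i}.\tag{5}$$

**Proposition 2.** *Under a pacing policy, on every sample path and at every time,*
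$$\sigma\le\mathcal E\qquad\text{and}\qquad|\hat Z_i-\zeta_i|\le(\ell_i+1)\mathcal E.$$

For regular $F$, let $\pi_F$ be the pacing policy with $\epsilon=0$ and $\zeta=\psi(F(\check X))$. It has no threshold or review period to tune.

**Theorem 1.** *Under $\pi_F$, we have $\hat Z^r-\psi(F(\hat X^r))\to0$, and hence $\hat Z^r\Rightarrow\psi(F(X))$. Moreover, $J_\delta^r\to J_\delta(F(X))$ for every $\delta>0$.*

Both results are proved in Section 7.

**Remark 1.** If $h$ is nondecreasing, idling can be traded for preemption. Run the pacing policy as a shadow system. Let each real server work on its shadow's current task if that task is unfinished, and on any available task otherwise. By induction over the shadow's start times, every task finishes no later than in the shadow. So the shadow can be computed from observed service times, and the resulting work-conserving policy costs no more.

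## 6 Asymptotic Optimality

**Theorem 2.** *Suppose that either (a) $\delta>0$, or (b) $\delta=0$ and the network is stable. Then $J_\delta^*<\infty$, and every sequence of non-anticipating policies satisfies*
$$\liminf_{r\to\infty}J_\delta^r\ge J_\delta^*.$$
*There is a sequence of pacing policies for which $J_\delta^r\to J_\delta^*$.*

**Remark 2.** The moment condition on service times cannot be weakened in (b). The backlog $Z_i$ dominates the length of an isolated $GI/GI/1$ queue, whose stationary mean is infinite if the service time has infinite variance (Kiefer and Wolfowitz 1956).

A sequence of policies with backlogs $\hat Z^*$ is *pathwise optimal* if $(h(\hat Z^*)-h(\hat Z))^+\to0$ for every admissible sequence. It is *optimal in distribution* if, for every admissible sequence,
$$\limsup_r\mathbf P\big(h(\hat Z^*(t))>z\big)\le\liminf_r\mathbf P\big(h(\hat Z(t))>z\big),\qquad t\ge0,\ z>0.$$
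The second notion is that of Özkan and Ward. In both, the competitors may anticipate the future.

**Theorem 3.** *(a) Under (M), the policy $\pi_\Gamma$ is pathwise optimal.*

*(b) Suppose that $\Sigma$ is nonsingular. A non-anticipating sequence that is optimal in distribution exists if and only if (M) holds. In that case $\pi_\Gamma$ is such a sequence.*

For the prototype network, we take $h(z)=h_az_6+h_bz_7$ and assume that server 4 is heavy. With $\mu_i=1/m_i$, we label the types so that $h_a\mu_A\ge h_b\mu_B$.

**Corollary 1.** *(a) Suppose that $h$ is nondecreasing, and that all successors of the activities of heavy servers with several activities are performed by light servers. Then (M) holds. With type-dependent costs, this includes all the networks of Özkan and Ward (2019) and the parallel networks of Özkan (2022).*

*(b) In the prototype network, (M) holds if and only if either server 7 is light, or server 6 is light and $h_a\mu_A=h_b\mu_B$.*

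The proof is in Appendix B. The cases excluded in (b) are covered by Theorem 2.

The SDP policy is work conserving. Server 4 prefers $A$ when $Z_A>Z_3$ and prefers $B$ otherwise. In the non-preemptive version, this preference is consulted only when the server is free.

**Theorem 4.** *In the prototype network with servers 6 and 7 light, both versions of SDP are pathwise optimal, whether or not $\mu_3<\mu_A$. If the network is stable, then for every admissible sequence,*
$$\sup_{t\ge0}\mathbf E\big(h(\hat Z^{\mathrm{SDP}}(t))-h(\hat Z(t))\big)^+\to0.$$
*In particular, SDP is then asymptotically optimal for the long-run average cost.*

Özkan and Ward subtract $h_aZ_1+h_bZ_2$ from the cost. This term is the same under all the work-conserving policies that they admit, so Theorem 4 applies to their cost. It answers the questions in their Remarks 1, 5 and 11 for SDP.

### 6.1 Proof of Theorem 2: Lower Bounds and the Discounted Case

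*Lower bound for $\delta>0$.* Pass to a subsequence along which $J_\delta^r$ tends to its lower limit, which we may assume is finite. For each $t$, the variables $\inf_{t\le s\le t+1}|\hat Z(s)|$ are tight. By (3) and Proposition 1(b), $\|M\hat Z\|_t$ is tight. Since $\eta$ is arbitrary, also $M\hat Z-\hat W\to0$.

By Proposition 1(a), Lemma 2 applies to $(\hat X,\hat W)$. It gives a control $W$ with $M\hat Z(t)\Rightarrow W(t)$ for all but countably many $t$, along a further subsequence. Since $h(\hat Z)\ge g(M\hat Z)$, Fatou's lemma gives $\lim J_\delta^r\ge J_\delta(W)\ge J_\delta^*$.

*Upper bound for $\delta>0$.* The control $\Pi(X)$ has finite cost. Any control of finite cost has $\mathbf E|W(t)|<\infty$ for all $t$, because $I$ is nondecreasing. Lemma 3, dominated convergence and Jensen's inequality give $J_\delta^*=\inf_FJ_\delta(F(X))$ over regular $F$. Theorem 1 and a diagonal argument finish part (a).

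*Lower bound for $\delta=0$.* Suppose that $J_0^r\to\gamma<\infty$ along a subsequence. Choose $T_r\ge r$ so that the average in (1) is at most $J_0^r+1/r$ for all $T\ge T_r$. Let $t_r$ be uniform on $[0,T_r]$ and independent of everything else. Then
$$\limsup_r\mathbf Eh(\hat Z(t_r+t))\le\gamma\qquad\text{for each }t.$$

Parts (a) and (b) of Proposition 1 hold for every deterministic sequence, so they also hold for these random times. By (2), $(M\hat Z-\hat W)(t_r+t)\to0$ in probability. Apply Lemma 2 to $\hat X[t_r,t_r+\cdot]$ and $\hat W(t_r+\cdot)$. The resulting control has $\mathbf Eg(W(t))\le\gamma$ for almost all $t$. Hence $J_0^*\le\gamma$. ∎

If $J_0^*<\infty$, the last argument also applies to controls $W^n$ with $J_0(W^n)\to J_0^*$. The laws of $W^n(t_n+t)$ and $W^n(t_n)$ differ by at most $t/T_n$ in total variation. Using right continuity, we obtain a control $W$ such that
$$\text{the law of }W(t)\text{ does not depend on }t,\qquad \mathbf Eg(W(0))\le J_0^*.\tag{6}$$
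We use it in Section 8 to prove the remaining upper bound.

### 6.2 Proof of Theorem 3

*Sufficiency.* Under any admissible policy, $\hat I$ is feasible for $\check X$. By Lemma 1(b),
$$h(\hat Z(t))\ge G_t(\check X)\ge G_t(\hat X)-C\|\check X-\hat X\|_t.$$
If $h(\hat Z(t))\le G_t(\hat X)$, then $|\hat Z(t)|\le C\|\hat X\|_t$. Thus (3) gives
$$\big(G_t(\hat X)-h(\hat Z(t))\big)^+\le C\eta\|\hat X\|_t+C\|R_\eta\|_t.$$
Since $\eta$ is arbitrary, the left side tends to zero as a process. Under $\pi_\Gamma$, we have $h(\hat Z)-G_\cdot(\hat X)\to0$ by Theorem 1 and Lemma 1(c). This proves (a).

Optimality in distribution follows if $G_t(X)$ has no atom in $(0,\infty)$. Gaussian measures are log-concave (Borell 1974) and $G_t$ is convex, so $z\mapsto\mathbf P(G_t(X)\le z)$ is log-concave. For nonsingular $\Sigma$, the process $X$ has full support. This function is then positive on $(0,\infty)$, and hence continuous there.

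*Necessity.* Let $\hat Z^*$ come from a non-anticipating sequence that is optimal in distribution.

*Step 1: anticipating policies attain $G_t$.* Fix $t,\kappa>0$ and a continuous path $x$ with $x(0)=0$. Choose a feasible $I$ with $g(x(t)+I(t))<G_t(x)+\kappa$. For $0<\tau<t$, put
$$I_\tau(s)=\frac{(s/\tau)\wedge1}{\tau}\int_s^{s+\tau}I(u\wedge t)\,du.$$
This path is bounded, continuous and nondecreasing, with $I_\tau(0)=0$ and $I_\tau(t)=I(t)$. Since $\mathcal W$ is a convex cone, $\operatorname{dist}(x+I_\tau,\mathcal W)\to0$ uniformly on $[0,t]$ as $\tau\downarrow0$. So for small $\tau$, the regular map $F_x(y)=\Pi(y+I_\tau)$ satisfies $g(F_x(y)(t))<G_t(y)+\kappa$ at $y=x$, and hence in a neighborhood of $x$.

Finitely many such neighborhoods contain $X$ with probability at least $1-\kappa$. An anticipating controller can select, among the corresponding policies $\pi_{F_x}$, the one with the least cost rate at time $t$. Applying Theorem 1 and letting $\kappa\downarrow0$ gives
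$$\limsup_r\mathbf P\big(h(\hat Z^*(t))>z\big)\le\mathbf P(G_t(X)\ge z).$$

*Step 2: passage to the DCP.* In particular, each $\hat Z^*(t)$ is tight. As in Section 6.1, we obtain a control $W$ such that $g(W(t))$ is stochastically at most $G_t(X)$ for all but countably many $t$. But $g(W(t))\ge G_t(X)$ by definition. We can therefore fix $0<t_1<t_2$ with
$$g(W(t_n))=G_{t_n}(X)\quad\text{a.s.},\qquad n=1,2.$$

*Step 3: derivation of (M).* Let $w,w'\in\mathcal W$ and $y=w\wedge w'$. Put $x(s)=sy/t_1$ on $[0,t_1]$. Linear feasible paths steer $x$ to either $w$ or $w'$ at time $t_1$. The event $\Omega_1=\{\|X-x\|_{t_1}<\kappa\}$ has positive probability.

Fix $k\in\mathcal H$, and suppose that $y_k=w_k$; the case $y_k=w_k'$ is the same. Let $v$ minimize $g$ over $\{v\in\mathcal W:v_k=1\}$, and put $\gamma=g(v)>0$. By homogeneity, $g(w'')\ge\gamma w_k''$ for all $w''\in\mathcal W$.

Extend $x$ linearly to $[t_1,t_2]$ with $x[t_1,t_2]=y_kv-w$. This moves the state from $w$ to $y_kv$ inside $\mathcal W$ without further control. Hence $G_{t_2}(x)\le\gamma y_k$, while $x_k[t_1,t_2]=0$. Let $\Omega_2$ be the event that $|X[t_1,s]-x[t_1,s]|<\kappa$ for all $s\in[t_1,t_2]$. On $\Omega_1\cap\Omega_2$,
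$$\gamma(W_k(t_1)-\kappa)\le\gamma W_k(t_2)\le G_{t_2}(X)\le\gamma y_k+C\kappa.$$
The event $\Omega_2$ has positive probability and is independent of the history at time $t_1$. So $W_k(t_1)\le y_k+C\kappa$ almost surely on all of $\Omega_1$.

This holds for every $k$, and $W(t_1)\ge X(t_1)$. Thus, almost surely on $\Omega_1$,
$$|W(t_1)-y|\le C\kappa,\qquad g(W(t_1))=G_{t_1}(X)\le g(w)+C\kappa.$$
Letting $\kappa\downarrow0$ gives $y\in\mathcal W$ and $g(y)\le g(w)$. ∎

## 7 Weak Convergence Proof

### 7.1 Proof of Proposition 2

Let $a(t)=1/r+\max_\alpha\sup_{u\le t}P_\alpha[u,t]$, so that $\mathcal E(t)=\sup_{s\le t}\{C_0a(s)-\epsilon(t-s)\}$.

If activity $i$ starts no task in $(u,t]$, it completes at most one there. Therefore
$$d_i[u,t]\ge-P_i[u,t]-1/r\ge-a(t).\tag{7}$$
Take $u$ to be the last start of $i$ up to time $t$, or $u=0$ if there is none. Then $d_i(u)\ge0$, so $d_i(t)\ge-a(t)\ge-\mathcal E(t)$.

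For the upper bound, fix a server $k$. Call a time *idle* if $k$ has no task in service once the decisions at that time have been made. Time zero is idle, so there is an idle time $s\le t$ with $\hat I_k[s,t]\le1/r$. No activity of $k$ is late at $s$, that is,
$$d_i(s)<\ell_i\sigma(s)+1/r,\qquad i\in k.\tag{8}$$

For $i\in k$, put $y_i=d_i[s,t]+\epsilon\ell_i(t-s)$. We claim that $y_i\ge-a(t)$. If $i$ starts no task in $(s,t]$, this follows from (7). Otherwise, let $u$ be its last start. By (4) and (8),
$$d_i(u)\ge\ell_i\sigma(u)+1/r\ge d_i(s)-\epsilon\ell_i(t-s),$$
and (7) again gives the claim. On the other hand,
$$\sum_{i\in k}m_iy_i=P_k[s,t]+\hat I_k[s,t]\le a(t).$$
Hence each $y_i\le(C_0-1)a(t)$. Using (8) and (4) once more,
$$d_i(t)\le\ell_i\big(\sigma(s)-\epsilon(t-s)\big)+1/r+y_i\le\ell_i\sigma(t)+C_0a(t).$$

This bound holds at every time. So for all $s\le t$ and all $i$,
$$\frac{d_i(s)}{\ell_i+1}-\epsilon(t-s)\le\frac{\ell_i(\sigma(s)-\epsilon(t-s))+C_0a(s)-\epsilon(t-s)}{\ell_i+1}\le\frac{\ell_i\sigma(t)+\mathcal E(t)}{\ell_i+1}.$$
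If $\sigma(t)>\mathcal E(t)$, taking the supremum over $s$ and $i$ gives $\sigma(t)<\sigma(t)$. Thus $\sigma\le\mathcal E$, and (4) completes the proof. ∎

### 7.2 Proof of Theorem 1

We first record two facts about any pacing policy. Put $b_k^r=\theta_k^r+\epsilon M_k\ell$ for servers and $b_i^r=-r\lambda_{j(i)}^r$ for activities. By (2),
$$P_\alpha[u,s]\le b_\alpha^r(s-u)+C|\xi[u,s]|+C|\zeta[u,s]|+C\sum_{v\in\{u,s\}}\big(\eta|\hat Z(v)|+R_\eta(v)\big).\tag{9}$$

Next, suppose that on a window $[t_r,t_r+T]$ the process $\hat Z$ is bounded in probability and $\zeta$ is C-tight. For $\alpha\notin\mathcal H$ we have $b_\alpha^r\to-\infty$, and so
$$\sup_{t_r\le u\le s\le t_r+T}P_\alpha[u,s]\to0\quad\text{in probability},\qquad\alpha\notin\mathcal H.\tag{10}$$
Indeed, the drift in (9) dominates when $s-u$ is bounded away from zero. When $s-u$ is small, the other terms are small by C-tightness and Proposition 1(a),(b), because $\eta$ is arbitrary.

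Now consider $\pi_F$. By (2) and regularity,
$$\|\zeta\|_t\le C\big(1+t+\|\xi\|_t+\|R_\eta\|_t+\eta\|\hat Z\|_t\big).$$
By (9), the same bound holds for $\mathcal E$ on $[0,t]$. By Proposition 2, it then holds for $\|\hat Z\|_t$. Choose $\eta$ small enough to absorb the last term, and apply Proposition 1(c) with $c=1$. For large $r$,
$$\|\hat Z\|_t\le C(1+t+Y^r(t)).\tag{11}$$

Consequently $\check X-\hat X\to0$ by (3). Regularity gives $\zeta-\psi(F(\hat X))\to0$, and $\zeta$ is C-tight. For $k\in\mathcal H$, the process $P_k=(\check X-F(\check X))_k$ is nonincreasing. Together with (10), this gives $\mathcal E\to0$. Hence $\hat Z-\zeta\to0$. Convergence of the costs follows from (11), uniform integrability and dominated convergence. ∎

## 8 Proof of the Upper Bound in Theorem 2(b)

We reserve a small fraction of the spare capacity to run down the safety stock, and we restart a bounded target at regular intervals.

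Fix $\beta\in(0,1)$, and choose $\epsilon>0$ with $\epsilon M_k\ell\le\beta|\theta_k|$ for all $k\in\mathcal H$. There is $c_0\in(0,\epsilon]$ such that $b_\alpha^r\le-c_0$ for all $\alpha$ and all large $r$. Constants in this section may depend on $\beta$.

### 8.1 A Bound That Is Uniform in Time

**Lemma 4.** *There are $C_1,c_1>0$ and a uniformly integrable family $Y^r(t)$ with the following property. For large $r$, any $L\ge1$ and any target with $|\zeta|\le L$, the term of (5) indexed by $(u,s,\alpha)$ is at most*
$$C_1(L+Y^r(t))-c_1(t-u).$$
*Moreover, $|\hat Z(v)|\le C(L+Y^r(t)+t-v)$ for $v\le t$.*

*Proof.* By (4), for $v\le t$,
$$|\hat Z(v)|\le L+C\sigma(t)+C(t-v).\tag{12}$$
Insert this in (9) and apply Proposition 1(c) with $c=\eta$. Each term of (5) is then at most
$$C\big(L+Y^r(t)+\eta\sigma(t)+\eta(t-u)\big)-c_0(t-u).$$
Choose $\eta$ with $C\eta\le\frac12\min(1,c_0)$. Since $\sigma\le\mathcal E$, we get $\sigma(t)\le2C(L+Y^r(t))$. Substituting this into the last display and into (12) proves both claims. ∎

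Taking $\zeta=0$ and using the lower bound of Section 6.1 shows that $J_0^*<\infty$.

### 8.2 Construction of the Target

Let $W$ satisfy (6). By Brownian scaling, $W'(t)=W((1-\beta)^2t)/(1-\beta)$ is a control for a Brownian motion $X'$ with drift $(1-\beta)\theta$ and covariance $\Sigma$.

Choose $c_2>0$ such that $|\psi(w)|\le|w|/(4c_2)$ on $\mathcal W$. Let $L$ be large and put $T=L^3$. By Lemma 3 and Jensen's inequality, there is a regular $F$ such that $w=F(X')$ satisfies
$$\frac1T\int_0^T\mathbf Eg(w(t))\,dt\le\frac{J_0^*}{1-\beta}+\frac1L,\tag{13}$$
$$\frac1T\int_0^T\mathbf E(|w(t)|-c_2L)^+dt\le\omega_L:=\mathbf E(|W'(0)|-c_2L)^++\frac1L.\tag{14}$$
Since $W'(0)$ is integrable, $\omega_L\to0$ as $L\to\infty$.

Let $\psi_L=\psi/\max(1,|\psi|/L)$. We use the pacing policy with rate $\epsilon$ and target
$$\zeta(nT+t)=\psi_L(F(x_n)(t)),\qquad x_n(t)=\check X[nT,nT+t]-\beta\theta t,\qquad 0\le t<T,\quad n=0,1,\dots$$

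### 8.3 The Cost of One Block

Take any integers $n_r\ge0$, and put $t_r=n_rT$ and $w^r=F(x_{n_r})$. By Lemma 4, $\hat Z$ is bounded in probability on $[t_r,t_r+T]$. By (2) and Proposition 1, $x_{n_r}\Rightarrow X'$ on $[0,T]$. Hence $w^r\Rightarrow w$ there.

Put $b=2C_1/c_1$ and $c_3=c_2/|\theta|$, and fix $t\in[bL,T-c_3L]$. Consider the event
$$\Omega_r=\Big\{Y^r(t_r+t)\le L,\ \sup_{t-bL\le s\le t}|w^r(s)|<4c_2L\Big\}.$$
On $\Omega_r$, Lemma 4 shows that the terms of $\mathcal E(t_r+t)$ with $u<t_r+t-bL$ are negative. On the remaining interval the target is not truncated. So there, for $k\in\mathcal H$,
$$P_k(t_r+s)=\text{constant}-(w^r-x_{n_r})_k(s)+(\beta\theta_k+\epsilon M_k\ell)s,$$
which is nonincreasing in $s$. With (10), this gives $\mathcal E(t_r+t)1_{\Omega_r}\to0$ in probability.

Use Proposition 2 and $h(\psi_L)\le g$ on $\Omega_r$, where $\hat Z(t_r+t)$ is bounded. Use Lemma 4 on the complement. This gives
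$$\limsup_r\mathbf Eh(\hat Z(t_r+t))\le\mathbf Eg(w(t))+C\omega_L'+CLp(t),\tag{15}$$
where
$$\omega_L'=\sup_{r\ge r_0,\,s\ge0}\mathbf E[Y^r(s);Y^r(s)>L],\qquad p(t)=\mathbf P\Big(\sup_{t-bL\le s\le t}|w(s)|\ge4c_2L\Big).$$
By uniform integrability, $\omega_L'\to0$.

It remains to bound $p(t)$. Since $w\ge0$ and $w-X'$ is nondecreasing, $|w(s')|\ge|w(s)|-|X'[s,s']|$ for $s\le s'$. By the reflection principle, outside an event of probability $Ce^{-L/C}$, we have $|X'[s,s']|\le2c_2L$ for all $s\in[t-bL,t]$ and $s'\in[s,s+c_3L]$. In that case, once $|w|$ reaches $4c_2L$, it stays at least $2c_2L$ for a time $c_3L$. Markov's inequality gives
$$p(t)\le Ce^{-L/C}+\frac1{c_2c_3L^2}\int_{t-bL}^{t+c_3L}\mathbf E(|w(s)|-c_2L)^+ds.$$
By (14), therefore,
$$\frac LT\int_{bL}^{T-c_3L}p(t)\,dt\le CLe^{-L/C}+C\omega_L.$$

By Lemma 4, $\mathbf Eh(\hat Z)\le CL$ at all times. The excluded ends of the block thus contribute at most $CL^2/T=C/L$ to its average cost. The same bound lets us integrate (15), by the reverse Fatou lemma. Since $n_r$ was arbitrary, (13) yields
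$$\limsup_r\sup_n\frac1T\,\mathbf E\int_{nT}^{(n+1)T}h(\hat Z(t))\,dt\le\frac{J_0^*}{1-\beta}+C\big(\omega_L+\omega_L'+Le^{-L/C}+L^{-1}\big).$$
The left side is at least $\limsup_rJ_0^r$. Let $L\to\infty$, then let $\beta\downarrow0$, and take a diagonal sequence of policies. ∎

## 9 Proof of Theorem 4

A *window* is an interval $[t_r,t_r+T]$, where $t_r$ is arbitrary if the network is stable and bounded otherwise. A sequence of processes is *bounded*, *tame* or *negligible* if on every window it is, respectively, bounded in probability, C-tight, or uniformly convergent to zero in probability. Let $\underline Z_i=\max_{p\prec i}\hat Z_p$, with $\max\emptyset=0$.

*Step 1: bounds.* When server $k$ has no available task, $\hat Z_i=\underline Z_i$ for all $i\in k$. By (2), at such times $\hat W_k\le f_k:=C(\sum_{i\in k}\underline Z_i+R_\eta)$. Work conservation and (2) give
$$\hat W_k(s)\le\sup_{u\le s}\{f_k(u)+\hat X_k[u,s]\},\qquad\hat Z_i\le C(\hat W_k+R_\eta)\quad(i\in k).\tag{16}$$
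Applying this to the servers in increasing order shows that $\|\hat Z\|_T$ is tight.

In the stable case, we claim that for every $c>0$ there is a uniformly integrable family with $\hat Z_i(u)\le Y^r(t)+c(t-u)$ for $u\le t$. Suppose this holds for the predecessors of the activities of server $k$. By Proposition 1(c) it holds for $f_k$, and we may also assume that
$$\hat X_k[u,s]\le2Y^r(t)+2c(t-u)+\theta_k^r(s-u).$$
If $3c\le-\theta_k^r$, then (16) gives $\hat W_k(s)\le3Y^r(t)+3c(t-s)$. The claim follows by induction.

In either case $\hat Z$ is bounded, so $\hat U_i-m_i\hat Z_i$ is negligible. By the definition of $R_\eta$, the service time of any task in service at time $u$, divided by $r$, is at most $2\eta|\hat Z(u)|+3R_\eta(u)$. This quantity is therefore negligible too.

*Step 2: a drift principle.* Let $f$ be bounded, $\nu$ negligible and $c_r\to\infty$, and let $\phi$ have C-tight increments on every window. Consider the times $t$ for which there is $s\le t$ with $f(s)\le C/r$ and
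$$f[u,t]\le\phi[u,t]-c_r(t-u)+\nu(u)\qquad\text{for all }u\in[s,t].$$
Then $f^+$, restricted to these times, is negligible. To see this, take $u=s$ if $s\ge t-1$ and argue as for (10). Otherwise take $u=t-1$ and use the boundedness of $f$.

Put $q_k=M_k(\hat Z-\underline Z)=\check X_k-M_k\underline Z+\hat I_k$. This process is nonnegative, and $\hat I_k$ increases only when it vanishes. Suppose that $M_k\underline Z$ is tame. If $k$ is heavy, then $q_k$ is tame by continuity of the one-dimensional reflection map. If $k$ is light, then $q_k$ is negligible by the drift principle applied to busy periods. Hence $\hat Z_1,\hat Z_2,\hat Z_3,\hat Z_5$ and $q_4$ are tame.

*Step 3: state space collapse.* We show that
$$(\hat Z_A-\hat Z_3)^+\quad\text{and}\quad(\hat Z_3-\hat Z_A)^+\wedge(\hat Z_B-\hat Z_2)\quad\text{are negligible.}\tag{17}$$

On an interval where $Z_A>Z_3$, server 4 works on $A$, apart from finishing at most one $B$ task. On such an interval,
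$$\hat U_A[u,t]\le\hat N_A[u,t]-r(1-\rho_A^r)(t-u)+\nu(u)$$
with $\nu$ negligible. Since $1-\rho_A^r\to\lambda_bm_B>0$ and $\hat Z_3$ is tame, the drift principle applies to $m_A(\hat Z_A-\hat Z_3)$. This proves the first assertion, with no comparison between $\mu_3$ and $\mu_A$.

For the second, let $[s,t]$ be a maximal interval ending at $t$ on which $Z_A\le Z_3$ and $Z_B>Z_2$. There, server 4 works on $B$, apart from finishing at most one $A$ task. If $Z_A>Z_3$ just before $s$, then $Z_3-Z_A=D_A-D_3$ is at most 0 at $s$ and at most 1 at $t$. Otherwise $Z_B-Z_2=1$ at $s$, and the drift principle applies to $m_B(\hat Z_B-\hat Z_2)$. This proves (17).

By (17), $m_A(\hat Z_A-\hat Z_1)$ differs negligibly from $\min\{m_A(\hat Z_3-\hat Z_1),q_4\}$. So $\hat Z_A$ and $\hat Z_B$ are tame. By Step 2, $q_6$ and $q_7$ are negligible.

*Step 4: comparison.* Define
$$\varphi(w_3,w_4,w_5)=h_a\mu_3w_3+h_b\max\{\mu_5w_5,\ \mu_B(w_4-m_A\mu_3w_3)\}.$$
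This function is Lipschitz. It is nondecreasing because $h_a\mu_A\ge h_b\mu_B$. For $z\in K$,
$$h(z)\ge\varphi(m_3z_6,M_4z,M_5z)\ge\varphi(M_3z,M_4z,M_5z).\tag{18}$$
By Step 3, under SDP, $h(\hat Z)$ exceeds $\varphi(\hat W_3,\hat W_4,\hat W_5)$ by at most a negligible amount.

Work conservation at servers 1 and 2 maximizes $D_1$ and $D_2$, and hence the cumulative work available to servers 3, 4 and 5. Work conservation at those servers then maximizes their cumulative busy times. So SDP minimizes $\hat W_3,\hat W_4,\hat W_5$ at every time and on every sample path.

Now let $\hat Z$ belong to a competing policy. At times when $h(\hat Z)\le h(\hat Z^{\mathrm{SDP}})$, we have $|\hat Z|\le C|\hat Z^{\mathrm{SDP}}|$. By (2), the competitor's $M_k\hat Z-\hat W_k$ is negligible at those times. With (18) and the monotonicity of $\varphi$, this shows that $(h(\hat Z^{\mathrm{SDP}})-h(\hat Z))^+$ is negligible. Hence SDP is pathwise optimal.

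In the stable case, this positive part is uniformly integrable by Step 1, and it tends to zero in probability along every sequence $t_r$. Its expectation therefore tends to zero uniformly in time. ∎

## 10 Concluding Remarks

Heavily loaded servers downstream of shared resources can destroy pathwise optimality, and (M) determines when they do. The DCP still gives the exact limiting discounted and average costs, and pacing policies attain them.

Under (M), the pathwise optimal policy is explicit. In general, our policies are built from nearly optimal controls of the DCP by a diagonal argument, and we obtain no rate of convergence. Probabilistic feedback and flexible servers are outside the model. It would be interesting to know whether Proposition 2 extends to them.

## APPENDIX

## A Proof of Proposition 1

**(a)** For each type, consider the jobs that follow its first arrival after time $r^2t_r$. They form a copy of the primitives that is independent of $\mathcal G_{r^2t_r}$. By Lorden (1970), the mean wait for that arrival is at most $\mathbf E\bar u_j(1)^2/\lambda_j^r$. The service times of that one job are tight. Deleting it and shifting scaled time by an amount of order $r^{-2}$ has a vanishing effect, because $\xi^r$ is C-tight.

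**(b)** Fix $i$, and let $S(n)=V_i(n)-m_i^rn$. For large $r$, we have $|m_i^r-m_i|\le\eta/2$. It therefore suffices to bound
$$B(n)=\max_{l\le n}\{|S(n)-S(l)|-\eta(n-l)/2\}.$$
The index $n_0=A_{j(i)}(r^2t_r)$ is independent of $S$. By (a), we need only consider $n_0\le n\le n_0+C_Tr^2$, for a constant $C_T$ depending on the window length. For such $n$,
$$B(n)\le B(n_0)+\max_{n_0\le l\le n}\{|S(n)-S(l)|-\eta(n-l)/2\}.$$
The first term is tight, by time reversal and the strong law of large numbers. The second, divided by $r$, tends to zero uniformly in $n$ by Donsker's theorem.

**(c)** Let $S_n$ be a centered random walk with finite step variance, and put $\Lambda_a=\sup_{n\ge0}(|S_n|-an)$. We first show that
$$\{a\Lambda_a:0<a\le1\}\text{ is uniformly integrable.}\tag{19}$$
Split each step into a centered part bounded by some $b$ and a centered part with variance at most $\kappa$. Then $\Lambda_a\le\Lambda'_{a/2}+\Lambda''_{a/2}$. Hoeffding's lemma and the supermartingale maximal inequality give $\mathbf P(a\Lambda'_{a/2}>x)\le2e^{-x/b^2}$. Kingman's (1962) bound $\mathbf E\sup_n(S_n-an)\le\operatorname{Var}(S_1)/(2a)$ gives $a\mathbf E\Lambda''_{a/2}\le2\kappa$. Since $\kappa$ is arbitrary, (19) follows.

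*Arrivals.* Let $A$ be a rate one renewal process with finite interarrival variance. For $0<a\le1$, put
$$y_a(t)=\sup_{u\le t}\{|A[u,t]-(t-u)|-a(t-u)\}.$$
With $\Lambda$ defined from the centered interarrival times, $|A(u)-u|\le1+\Lambda_{a/2}+\frac a2(A(u)+1)$. Hence $\sup_u\{|A(u)-u|-au\}\le3+2\Lambda_{a/2}$.

Add a point at zero, and delay all points by an independent time $\tau$ with the equilibrium distribution, which has finite mean. This gives a stationary renewal process. Let $y_a^{\rm st}$ be the corresponding functional. The stationary process is reversible, so $y_a^{\rm st}(t)$ is stochastically at most $4+\tau+2\Lambda_{a/2}$.

On the event $\{\tau\le1\}$, the triangle inequality gives $y_a(t)\le2y_a^{\rm st}(t+1)+2$. This event has positive probability and is independent of $A$. So $\{ay_a(t):a\le1,\,t\ge0\}$ is uniformly integrable. After rescaling, for each fixed $a>0$ there is a uniformly integrable family with
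$$|\hat A_j[u,t]|\le Y_1^r(t)+a(t-u).\tag{20}$$

*Services.* Let $n_t=A_{j(i)}(r^2t)$, which is independent of the service times. Apply (19) to the service times read backward from $n_t$. There is a uniformly integrable family with
$$|V_i(n_t)-V_i(n)-m_i^r(n_t-n)|\le rY_2^r(t)+\frac ar(n_t-n),\qquad 0\le n\le n_t.\tag{21}$$
By (20), $n_t-n_u\le Cr^2(t-u)+rY_1^r(t)$. So (20) and (21) bound $|\hat N_i[u,t]|$ by $C(1+Y_1^r(t)+Y_2^r(t)+a(t-u))$.

Applying (21) at $n_u$ and at $n_u-n$ gives
$$|V_i(n_u)-V_i(n_u-n)-m_in|\le2rY_2^r(t)+\frac{2a}r(n_t-n_u)+\Big(\frac ar+|m_i^r-m_i|\Big)n.$$
The last coefficient is at most $\eta$ for large $r$. Thus $R_\eta(u)$ obeys the same bound as $|\hat N_i[u,t]|$. Taking $a$ small proves (c). ∎

## B Proofs of the Results Stated in the Main Body

### B.1 Proof of Lemma 1

(a) The epigraph of $g$ is a linear image of a polyhedral cone. So $g$ is convex, positively homogeneous and piecewise linear. The lower bound follows from Assumption 2. Triangulate $\mathcal W$ into simplicial cones on which $g$ is linear. Choose a minimizer for a generator of each ray, and extend linearly on each cone to define $\psi$. Convexity of $h$ gives $h(\psi(w))\le g(w)$, and hence equality.

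(b) The set of pairs $(x,I)$ with $I$ feasible for $x$ is convex, so $G_t$ is convex. By the choice of $w^\circ$,
$$I\text{ feasible for }x\quad\Longrightarrow\quad t\mapsto I(t)+w^\circ\|x-x'\|_t\text{ feasible for }x'.\tag{22}$$
This gives the Lipschitz bound.

(c) The feasible paths form a nonempty family, which is closed under $\wedge$ by (M). Their pointwise infimum $I^x$ is nondecreasing and right continuous. It is feasible because $\mathcal W$ is closed. By (22),
$$|I^x(t)-I^{x'}(t)|\le|w^\circ|\,\|x-x'\|_t.$$
This gives non-anticipation, linear growth and continuity in $x$. Taking $x'=x(\cdot\wedge s)$, for which $I^{x'}$ is constant after $s$, shows that $I^x$ is continuous when $x$ is. Finally, (M) makes $g$ nondecreasing on $\mathcal W$, so $I^x$ attains $G_t(x)$. ∎

### B.2 Proof of Lemma 2

Put $I^n=W^n-X^n$. Along a subsequence, $(X^n,(I^n(q))_{q\in\mathbb Q_+})$ converges weakly to some $(X,(I_q))$. Let $I(t)=\inf_{q>t}I_q$. Since $\mathcal W$ is closed, $I$ is feasible for $X$.

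By monotonicity, $(X^n,I^n(t))\Rightarrow(X,I(t))$ at each $t>0$ where $I$ is almost surely continuous. This excludes only countably many $t$.

For rational $q>t$, the process $X[q,q+\cdot]$ is independent of $(X,I)$ on $[0,t]$, because independence is preserved under weak limits. Letting $q\downarrow t$ shows that $X+I$ is a control. ∎

### B.3 Proof of Lemma 3

Write $W=X+I$. Put $\bar I_0=0$ and
$$\bar I_l=\mathbf E\Big[n\int_{(l-1)/n}^{l/n}I(s)\,ds\,\Big|\,X\Big],\qquad I_n(t)=\sum_{l=1}^{n^2}(\bar I_l-\bar I_{l-1})\big((nt-l)^+\wedge1\big).$$
The increments of $X$ after time $l/n$ are independent of the history at $l/n$. So $\bar I_l-\bar I_{l-1}$ is a nonnegative integrable function of $X$ on $[0,l/n]$.

We have $I_n(t)\le\mathbf E[I(t)\mid X]$ for all $t$, and $I_n(t)\ge\mathbf E[I(t-3/n)\mid X]$ for $3/n\le t\le n$. Hence $I_n(t)\to\mathbf E[I(t)\mid X]$ in $L^1$ at each continuity point $t>0$ of $\mathbf EI$.

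By convexity, $\bar I_l+n\int_{(l-1)/n}^{l/n}X(s)\,ds\in\mathcal W$. So for $t\le n$, the quantity $\sup_{s\le t}\operatorname{dist}(X(s)+I_n(s),\mathcal W)$ is at most the modulus of continuity of $X$ on $[0,t]$ at $3/n$. It therefore tends to zero in $L^1$.

Approximate each $\bar I_l-\bar I_{l-1}$ within $n^{-3}$ in $L^1$ by $f_l(X)$, where $f_l$ is a nonnegative bounded continuous function of finitely many values of the path on $[0,l/n]$. Define
$$F_n(x)=\Pi(x+\tilde I_n^x),\qquad\tilde I_n^x(t)=\sum_{l=1}^{n^2}f_l(x)\big((nt-l)^+\wedge1\big).$$
The map $F_n$ is regular, and $\mathbf E\sup_t|\tilde I_n^X(t)-I_n(t)|\le1/n$. This proves the convergence. The moment bound follows from $|F_n(X)(t)|\le C(\|X\|_t+|\tilde I_n^X(t)|)$. ∎

### B.4 Proof of Corollary 1

Given $w,w'\in\mathcal W$, put $z=\psi(w)$, $z^-=z\wedge\psi(w')\in K$ and $y=w\wedge w'$. Then $M_kz^-\le y_k\le M_kz$ for every heavy server $k$. The first inequality is an equality when $k$ has only one activity. To prove (M), we need $\tilde z\in K$ with $M\tilde z=y$ and $h(\tilde z)\le h(z)$.

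(a) At each heavy server $k$ with several activities, choose $\tilde z_i\in[z_i^-,z_i]$, $i\in k$, with $M_k\tilde z=y_k$. Put $\tilde z_i=z_i$ for all successors of these activities, which are performed by light servers. Put $\tilde z_i=z_i^-$ elsewhere. Then $\tilde z\in K$, $M\tilde z=y$ and $\tilde z\le z$.

(b) Suppose that server 7 is light. Start from $z^-$ and raise coordinate $A$, at most to $z_6^-$. Then raise coordinate $B$, together with coordinate 7 once the two are equal. Stop as soon as $M_4\tilde z=y_4$.

If coordinate 7 was not raised, then $h(\tilde z)=h(z^-)\le h(z)$. Otherwise,
$$m_A\tilde z_6+m_B\tilde z_7=y_4\le m_Az_6+m_Bz_7\qquad\text{and}\qquad\tilde z_6\le z_6,$$
so $h(\tilde z)-h(z)\le(h_a-h_bm_A/m_B)(\tilde z_6-z_6)\le0$. If $h_a\mu_A=h_b\mu_B$ and server 6 is light, exchange the two types.

Conversely, suppose that server 7 is heavy and (M) holds. Let $z_B=z_7=\mu_B$ and $z'_A=z'_6=\mu_A$, with all other coordinates zero. Then $Mz\wedge Mz'$ is the unit vector $e_4$. Any $\tilde z\in K$ with $M\tilde z=e_4$ has $\tilde z_B=\tilde z_7=0$, and hence $\tilde z_6\ge\tilde z_A=\mu_A$. So server 6 is light, and
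$$h_a\mu_A\le g(e_4)\le g(Mz)\le h_b\mu_B.$$
Thus $h_a\mu_A=h_b\mu_B$. ∎
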